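# Parahoric integral models of Shimura varieties without very good embeddings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Kisin, Pappas and Zhou that Shimura varieties of abelian type with parahoric level at an odd prime have integral models with a local model diagram. Smoothness of the map to the local model is proved by lifting a single display and constructing a retraction.

## 1. Introduction

### 1.1. Statement of the main result

Let $(\mathbf G,X)$ be a Shimura datum of abelian type, $p$ an odd prime, and $E$ the completion of the reflex field at a place above $p$. Let $\mathcal G^\circ$ be a parahoric group scheme for $G=\mathbf G_{\mathbb Q_p}$, let $\mathcal G^{\mathrm{ad},\circ}$ be the corresponding one for $G^{\rm ad}$, and put $\mathrm K_p^\circ=\mathcal G^\circ(\mathbb Z_p)$. Write $\mathbb M=\mathbb M^{\rm loc}_{\mathcal G^\circ,\mu}$ for the Scholze–Weinstein local model over $\mathcal O_E$. Its generic fiber is the compact dual of $X$.

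**Theorem 1.1.1.** *For sufficiently small $\mathrm K^p\subset\mathbf G(\mathbb A_f^p)$ and $\mathrm K=\mathrm K_p^\circ\mathrm K^p$, there are $\mathcal O_E$-models $\mathscr S_{\mathrm K}$ of $\mathrm{Sh}_{\mathrm K}(\mathbf G,X)$ with finite étale transition maps. The action of $\mathbf G(\mathbb A_f^p)$ extends to $\mathscr S_{\mathrm K_p^\circ}=\varprojlim_{\mathrm K^p}\mathscr S_{\mathrm K}$, and the following hold.*

1. *$\mathscr S_{\mathrm K_p^\circ}(R)=\mathrm{Sh}_{\mathrm K_p^\circ}(\mathbf G,X)(R[1/p])$ for every discrete valuation ring $R$ of mixed characteristic $(0,p)$.*
2. *Each $\mathscr S_{\mathrm K}$ is étale locally isomorphic to $\mathbb M$.*
3. *There are diagrams*
$$\mathscr S_{\mathrm K}\xleftarrow{\ \pi\ }\mathcal E_{\mathrm K}\xrightarrow{\ q\ }\mathbb M$$
*in which $\pi$ is a $\mathcal G^{\mathrm{ad},\circ}$-torsor and $q$ is smooth and $\mathcal G^{\mathrm{ad},\circ}$-equivariant. They are compatible with the transition maps and with the action of $\mathbf G(\mathbb A_f^p)$, which acts trivially on $\mathbb M$.*

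This contains the main theorem of Kisin–Pappas–Zhou [KPZ, Thm. 1.1.2]. There $\pi$ is a torsor under a smooth group $\mathcal G^{\rm ad}$ with neutral component $\mathcal G^{\mathrm{ad},\circ}$, and it reduces to $\mathcal G^{\mathrm{ad},\circ}$ under a condition called (NE). That form follows from (3) by pushing out. We also recover [KPZ, Cor. 1.1.3], where (NE) is removed by means of the work [DvHKZ] on shtukas.

### 1.2. Strategy of the proof

**1.2.1.** The essential case is that of a normalized Zariski closure $\mathscr S$ in a Siegel moduli scheme. In [KP] and [KPZ] one constructs a $p$-divisible group over a completed local ring $R$ of the local model and needs it to be versal. This requires a "very good" Hodge embedding. To find enough of these, [KPZ] computes tangent spaces of affine Schubert varieties type by type and treats two exceptional families separately.

We do not use versality. Let $B$ be a completed local ring of the de Rham torsor over $\mathscr S$. The Hodge filtration makes $B$ an $R$-algebra, and we choose a presentation
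$$P=R[\![x_1,\dots,x_n]\!]\twoheadrightarrow B.$$
A display with $\mathcal G$-structure and a basis amounts to a point of the local model together with a point of $\mathcal G$ over Zink's ring. Since $\mathcal G$ is smooth, the display over $B$ lifts to $P$.

The periods of the lift lie in the flag variety of $G$. The period map is étale and $P$ is a normal domain, so the lift is pulled back from $\mathscr S$. This gives a section $B\to P$, and hence $B$ is formally smooth over $R$. We never need the local model to embed in a Grassmannian.

**1.2.2.** Two further devices shorten the passage to abelian type. We enlarge the center of the structure group to an induced torus. This produces the required lattices with no tameness hypothesis, and it lets the adjoint group act through ordinary isogenies. We then reduce the torsor to the neutral component by descent from Iwahori level, where the group scheme is connected.

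### 1.3. Relation to earlier work

No result of [KPZ] is used, nor any part of [KP] which is corrected there. Our main inputs are Dieudonné displays, Breuil–Kisin modules, Anschütz's purity theorem, the period morphism, and Deligne's results on Shimura varieties. We also quote from [AGLR] and [GL] the existence of $\mathbb M$, which is needed to state the theorem; [KPZ] reproves it in the cases at hand.

Several preparatory arguments are adapted from the literature.

- Proposition 2.1.2(1) combines ideas of [KZ, §2.4] and [KPZ, §2].
- Lemmas 3.2.3 and 3.2.4 are variants of [KP, Cor. 3.2.11, Lem. 3.1.17], and §3.4 follows [KP, §3.3].
- Lemma 3.1.2 and Step 1 of Theorem 3.3.1 are close to Pappas's construction of $\mathcal G$-displays over normal rings [Pa, §§2, 6].
- Comparing generic fibers through periods is in the spirit of [PR].
- §5.1 follows [KP, §4.3, Lem. 4.6.22], and Lemma 5.2.4 is modeled on [Ki, §3.4]. Fiber products of Shimura data are used in a similar way in [Lo] and [DY].

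As far as we know, the retraction argument and the descent from Iwahori level are new.

### 1.4. Organization of the paper

Section 2 contains the group theory and §3 the smoothness theorem. We treat Hodge type in §4 and abelian type in §5.

**Notations.** We put $k=\bar{\mathbb F}_p$, $W=W(k)$ and $\breve{\mathbb Q}_p=W[1/p]$, and $I$ is the inertia group. We fix an isomorphism $\mathbb C\simeq\bar{\mathbb Q}_p$ inducing the chosen place. Bold letters denote groups over $\mathbb Q$, and italic letters their base change to $\mathbb Q_p$.

## 2. Parahorics and local models

In this section we embed Bruhat–Tits group schemes in general linear groups and recall what we need about local models.

### 2.1. Groups with induced center

**2.1.1.** Let $G$ be a connected reductive group over $\mathbb Q_p$. A *facet* will mean a Frobenius-stable facet $\Omega$ of the reduced building over $\breve{\mathbb Q}_p$. Let $\mathcal G_\Omega$ be the smooth affine $\mathbb Z_p$-model of $G$ whose $W$-points are the elements that fix $\Omega$ pointwise and map to the maximal bounded subgroup of $G^{\rm ab}(\breve{\mathbb Q}_p)$.

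Its neutral component $\mathcal G_\Omega^\circ$ is the parahoric group scheme. The group $\mathcal G^\circ_\Omega(W)$ is the fixer of $\Omega$ in the kernel of the Kottwitz map $\kappa$ [HR]. Smooth affine models are determined, functorially, by their $W$-points [BT, 1.7.6].

**Proposition 2.1.2.** *Suppose that the center $Z$ of $G$ is an induced torus.*

1. *If $V$ is a faithful representation of $G$, there is a lattice $\Lambda$ in some $V^n$ for which $\mathcal G_\Omega\to\mathrm{GL}(\Lambda)$ is defined and is a closed immersion.*
2. *If $\Omega$ is an alcove, then $\mathcal G_\Omega=\mathcal G_\Omega^\circ$.*
3. *The map $\mathcal G_\Omega^\circ(\mathbb Z_p)\to\mathcal G_\Omega^{\mathrm{ad},\circ}(\mathbb Z_p)$ is surjective.*

*Proof.* Over $\breve{\mathbb Q}_p$ the group $G$ is quasi-split. Let $T$ be the centralizer of a maximal split torus whose apartment contains $\Omega$. The simple roots form a Galois-stable basis of $X^*(T/Z)$, and extensions of permutation lattices split. Hence $T$ is induced: it is the unit group of an étale $\breve{\mathbb Q}_p$-algebra $C$.

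(1) Choose a rational point $x\in\Omega$ whose stabilizer fixes $\Omega$ pointwise. Choose a finite extension $F/\breve{\mathbb Q}_p$ which splits $T$ and over which $x$ is hyperspecial. Let $\tilde{\mathcal G}$ be the resulting reductive $\mathcal O_F$-group and $\breve\Lambda\subset V\otimes F$ a $\tilde{\mathcal G}$-stable lattice. As $p>2$, a faithful representation of a reductive group which extends integrally is a closed immersion [PY, Cor. 1.3]. So $\mathrm{Res}_{\mathcal O_F/W}\tilde{\mathcal G}$ is closed in $\mathrm{GL}_W(\breve\Lambda)$.

The closure of $G$ in this group has the same $W$-points as $\mathcal G_\Omega$. It therefore equals $\mathcal G_{\Omega,W}$ if it is smooth, which we may check on the big cell. There it is the product of the closures of $T$ and of the root groups $U_a$, for $a$ a non-divisible relative root.

The torus factor of the big cell of $\mathrm{Res}\,\tilde{\mathcal G}$ is open in the affine space of the $W$-lattice $\mathcal O_{C\otimes F}$, and $T$ is cut out by the linear subspace $C$. The group $U_a$ is nilpotent of class at most $2$. As $p>2$, the exponential identifies the corresponding factor with the affine space of a lattice in $\mathrm{Lie}\,U_a\otimes F$, and $U_a$ with the subspace $\mathrm{Lie}\,U_a$. Closures of linear subspaces are smooth, as required.

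Finally, $\breve\Lambda$ descends to a lattice over a finite unramified extension of $\mathbb Z_p$. Let $\Lambda$ be the underlying $\mathbb Z_p$-lattice. Then $\Lambda\otimes W$ is a sum of Frobenius conjugates of $\breve\Lambda$, and (1) follows.

(2) An element of the normalizer of $T$ which fixes an alcove pointwise lies in $T$. Thus $\mathcal G_\Omega(W)=\mathcal O_C^\times\cdot\mathcal G^\circ_\Omega(W)$, and $\kappa$ is trivial on $\mathcal O_C^\times$.

(3) By Hilbert 90, an element of the target lifts to some $g\in G(\mathbb Q_p)$. As $X_*(Z)_I$ is torsion free, it is the kernel of $\pi_1(G)_I\to\pi_1(G^{\rm ad})_I$. So $\kappa(g)$ is a Frobenius-invariant element of $X_*(Z)_I$, and equals $\kappa(z)$ for some $z\in Z(\mathbb Q_p)$. Then $gz^{-1}\in\mathcal G_\Omega^\circ(\mathbb Z_p)$. ∎

### 2.2. Local models

**2.2.1.** Let $\mu$ be a minuscule cocharacter with flag variety $\mathcal F$. Let $\mathcal O$ be the ring of integers in a finite extension of $\mathbb Q_p$ or $\breve{\mathbb Q}_p$ containing the reflex field. The local model $\mathbb M$ of $(\mathcal G^\circ_\Omega,\mu)$ over $\mathcal O$ has the following properties ([AGLR, Thm. 1.2], [GL], [SW, 18.4.1, 21.5.1, 21.6.10]).

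- It is flat and projective, with generic fiber $\mathcal F$ and reduced special fiber. So it is normal, and stays normal when $\mathcal O$ is enlarged.
- It is functorial, is unchanged on passing to $G^{\rm ad}$, and carries an action of $\mathcal G_\Omega^{\mathrm{ad},\circ}$. For $\mathrm{GL}(\Lambda)$ it is a Grassmannian $\mathrm{Gr}(\Lambda)$.
- $\mathbb M(k)$ is functorially a subset of $G(\breve{\mathbb Q}_p)/\mathcal G_\Omega^\circ(W)$.

**2.2.2.** Suppose that $\mathcal G_\Omega$ is closed in $\mathrm{GL}(\Lambda)$ and that $\mu$ has weights $0$ and $1$ on $\Lambda$, up to a scalar cocharacter. Then $\mathcal F$ is the $G$-orbit of a weight space. By the last property, the proper map $\mathbb M\to\mathrm{Gr}(\Lambda)$ has finite fibers. Hence $\mathbb M$ is the normalization of the closure of $\mathcal F$ in $\mathrm{Gr}(\Lambda)$. In particular $\mathcal G_\Omega$ acts on it.

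## 3. Displays and smoothness

In this section we prove the local result on which the paper rests, Theorem 3.3.1.

### 3.1. Testing at points

**3.1.1.** Let $\mathcal G=\mathcal G_\Omega\subset\mathrm{GL}=\mathrm{GL}(\Lambda)$ be as in 2.2.2. Assume that $G$ contains the scalars and that $\mathcal O$ is finite over $W$. Fix a finite tuple $s$ of tensors of $\Lambda$ with stabilizer $\mathcal G$ [Ki, Prop. 1.3.2].

A *test ring* is a complete Noetherian normal local $\mathcal O$-algebra $(A,\mathfrak m)$, flat over $\mathcal O$, with residue field $k$. A *point* of $A$ is a $W$-algebra map $\xi:A\to\mathcal O_K$ with $K/\breve{\mathbb Q}_p$ finite. In any condition on points we allow $K$ to be enlarged. By normality, an element of $\mathrm{Gr}(\Lambda)(A)$ which lies in $\mathcal F$ at every point lifts uniquely to $\mathbb M(A)$.

Let $A^{\rm an}$ be the ring of analytic functions on the rigid generic fiber of $\mathrm{Spf}\,A$. By de Jong's theorem [dJ, 7.4.1], $A$ consists of the functions in $A^{\rm an}$ whose values are all integral.

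Zink's ring is $\widehat W(A)=W\oplus\widehat W(\mathfrak m)\subset W(A)$, where $\widehat W(\mathfrak m)$ consists of the Witt vectors with coordinates in $\mathfrak m$ tending to $0$. It is $p$-torsion free and stable under the Frobenius $\varphi$. It is henselian local, being a limit of nil-thickenings of $W$. Surjections of test rings induce surjections of Zink rings. We write $w_n$ for the ghost components.

**Lemma 3.1.2.** *Let $A$ be a test ring.*

1. *If $f\in W(A^{\rm an})$ and $\xi(f)\in\widehat W(\mathcal O_K)$ for all points $\xi$, then $f\in\widehat W(A)$.*
2. *If $g\in\mathrm{GL}(W(A^{\rm an}))$ and $\xi(g)\in\mathrm{GL}(\widehat W(\mathcal O_K))\cdot G(W(K))$ for all $\xi$, then $g\in\mathrm{GL}(\widehat W(A))\cdot G(W(A^{\rm an}))$.*

*Proof.* (1) The coordinates $f_i$ lie in $A$ by de Jong's theorem. After subtracting an element of $W$ from $f$, they lie in $\mathfrak m$, and $\xi(f_i)\to0$ for each $\xi$. The ideals $\xi^{-1}(p^n\mathcal O_K)$ have intersection zero. By Chevalley's lemma, every power of $\mathfrak m$ contains a finite intersection of them. Hence $f_i\to0$.

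(2) The orbit map of $s$ is a monomorphism from $\mathcal Y=\mathrm{GL}/\mathcal G$ to an affine space. By Zariski's main theorem, $\mathcal Y$ is open in an affine scheme $\overline{\mathcal Y}$. By (1), the image of $g$ comes from $\overline{\mathcal Y}(\widehat W(A))$. The closed point maps into $\mathcal Y$, as one sees at any $\xi$, so we get an element of $\mathcal Y(\widehat W(A))$. It lifts to $\mathrm{GL}(\widehat W(A))$, because $\mathcal G$ is smooth and $\widehat W(A)$ is strictly henselian. ∎

### 3.2. Displays with a $G$-basis

**3.2.1.** Let $M$ be a finite free $\widehat W(A)$-module and $\mathrm{Fil}\subset M\otimes A$ a direct summand. Write $M=M'\oplus M''$ with $M'$ lifting $\mathrm{Fil}$, and put
$$\widetilde M=\varphi^*M'\oplus p\,\varphi^*M''\subset\varphi^*M.$$
This does not depend on the decomposition, and it commutes with base change. A *display* over $A$ is such a pair together with an isomorphism $\Psi:\widetilde M\to M$. We view $\Psi$ as a map $\varphi^*M[1/p]\to M[1/p]$. Then $p\Psi$ and $\Psi^{-1}$ are integral.

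By Zink [Zi] and Lau [La], the functor $\Sigma\mapsto\mathbb D(\Sigma)(\widehat W(A))$ is an anti-equivalence from $p$-divisible groups over $A$ to displays, compatible with base change. Here $\mathrm{Fil}$ is the Hodge filtration and $p\Psi$ is the crystalline Frobenius. See [KP, §3.1] for this formulation.

A *$G$-basis* of a display is an isomorphism $e:\Lambda\otimes\widehat W(A)\to M$ in which $\mathrm{Fil}$ is given by some $z\in\mathbb M(A)$ and $\Psi$ by some $b\in G(\widehat W(A)[1/p])$. We write $\widetilde M(z)$ for the module attached to $(\Lambda\otimes\widehat W(A),z)$.

**3.2.2.** For $K/\breve{\mathbb Q}_p$ finite, choose a uniformizer $\varpi$, with Eisenstein polynomial $\mathsf E\in\mathfrak S=W[\![u]\!]$. Let $\iota:\mathfrak S\to\widehat W(\mathcal O_K)$ be the map $u\mapsto[\varpi]$ followed by $\varphi$. Then $\iota(\mathsf E)$ is $p$ times a unit.

Let $D^\times$ be the punctured spectrum of $\mathfrak S$. By Anschütz's theorem [An, Cor. 1.2], every $\mathcal G^\circ$-torsor on $D^\times$ extends to $\mathfrak S$, and is therefore trivial.

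**Lemma 3.2.3.** *For a test ring $R$ and $z\in\mathbb M(R)$, there is $h\in G(\widehat W(R)[1/p])$ with $\widetilde M(z)=h\cdot(\Lambda\otimes\widehat W(R))$. Consequently, over any test $R$-algebra $A$, an element $b\in G(\widehat W(A)[1/p])$ defines a display with filtration $z$ if and only if $bh\in\mathcal G(\widehat W(A))$.*

*Proof.* First let $R=\mathcal O_K$. Let $N\subset\Lambda\otimes\mathfrak S$ be the preimage of the summand $z$. It is free, and $\iota^*N=\widetilde M(z)$. After enlarging $K$, there is a cocharacter $\nu$ of $G_K$ with weight $0$ on $z$ and weight $1$ on a complement. Over the completion $K[\![\mathsf E]\!]$ of $\mathfrak S$ at $(\mathsf E)$, the module $N$ becomes $\nu(\mathsf E)\cdot(\Lambda\otimes K[\![\mathsf E]\!])$.

Glue the trivial $\mathcal G^\circ$-torsors over $\mathfrak S[1/\mathsf E]$ and $K[\![\mathsf E]\!]$ by $\nu(\mathsf E)$. This gives a torsor on $D^\times$ with associated bundle $N$. It is trivial, so $N=g\cdot(\Lambda\otimes\mathfrak S)$ for some $g\in\mathcal G^\circ(\mathfrak S[1/\mathsf E])$. Take $h=\iota(g)$.

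In general, choose $g\in\mathrm{GL}(\widehat W(R)[1/p])$ with $g\widetilde M(z)=\Lambda\otimes\widehat W(R)$. By the case just treated, Lemma 3.1.2(2) applies. It gives $g=g'h^{-1}$ with $g'\in\mathrm{GL}(\widehat W(R))$ and $h$ as required. The last assertion holds because $\mathcal G$ is closed in $\mathrm{GL}$. ∎

**Lemma 3.2.4.** *Let $M$ be a display over $A$, with reduction $(M_0,\Psi_0)$ over $k$. There is a canonical isomorphism*
$$\theta:M_0\otimes_W W(A^{\rm an})\xrightarrow{\ \sim\ }M\otimes_{\widehat W(A)}W(A^{\rm an}),$$
*compatible with $\Psi$ and with base change, with the following properties.*

1. *If $e$ is a $G$-basis with reduction $e_0:\Lambda\otimes W\to M_0$, then $e^{-1}\theta e_0\in G(W(A^{\rm an}))$.*
2. *Put $\vartheta=w_0(\theta)$. At each point, $\vartheta^{-1}(\mathrm{Fil})\subset M_0\otimes K$ is the Grothendieck–Messing period.*

*Proof.* Give $W(A^{\rm an})=(A^{\rm an})^{\mathbb N}$ the product topology, using ghost components. For $x=(x_i)\in\widehat W(\mathfrak m)$ we have
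$$p^{-n}w_n(x)=\sum_{i+j=n}p^{-j}x_i^{p^j}.$$
On an affinoid, the norms of the $x_i$ are at most some $r<1$ and tend to $0$. So this sum tends to $0$, and $p^{-n}\varphi^n(x)\to0$.

Let $N=\mathrm{Hom}(M_0\otimes\widehat W(A),M)$. For $\delta\in N[1/p]$ put $\mathsf F(\delta)=\Psi\circ\varphi^*\delta\circ\Psi_0^{-1}$. The operator $p\mathsf F$ is $\varphi$-semilinear and preserves $N$. Hence $\mathsf F^n(\delta)\to0$ whenever $\delta$ has zero reduction over $k$.

Let $\theta_0\in N[1/p]$ reduce to the identity. Taking $\delta=\mathsf F(\theta_0)-\theta_0$, we see that $\theta=\lim\mathsf F^n(\theta_0)$ exists. It is fixed by $\mathsf F$ and independent of $\theta_0$. If $\theta_0$ is invertible, the same argument applies to the inverses, so $\theta$ is invertible.

For (1), take $\theta_0=ee_0^{-1}$. Then every $e^{-1}\mathsf F^n(\theta_0)e_0$ lies in $G$.

For (2), let $A=\mathcal O_K$. The identity of $\Sigma_k$ lifts to a quasi-isogeny between $\Sigma$ and the constant group over $\mathcal O_K/p$. Evaluating Dieudonné crystals on $\widehat W(\mathcal O_K)\to\mathcal O_K/p$ gives a $\theta_0$ which is fixed by $\mathsf F$. So $\theta=\theta_0$, and $w_0(\theta_0)$ is the isomorphism that defines the period. ∎

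### 3.3. The retraction

**Theorem 3.3.1.** *Let $\Sigma$ be a $p$-divisible group over a test ring $A$, with display $M$. Put $\mathcal V=M\otimes A$, and let $t$ be a tuple of tensors of $\mathcal V[1/p]$. Let $D$ be the universal deformation ring of $\Sigma_k$ over $\mathcal O$. Assume:*

*(a) $D\to A$ is finite, $D[1/p]\to A[1/p]$ is surjective, and $\dim A[1/p]=\dim\mathcal F$;*

*(b) at every point $\xi$, the display $M_\xi$ has a $G$-basis $e_\xi$ such that $w_0(e_\xi)$ takes $s$ to $\xi(t)$.*

*Then $t$ is integral, $\mathcal P=\underline{\mathrm{Isom}}((\Lambda,s),(\mathcal V,t))$ is a $\mathcal G$-torsor, and the Hodge filtration defines $q:\mathcal P\to\mathbb M$. For every $y\in\mathcal P(k)$, the ring $\widehat{\mathcal O}_{\mathcal P,y}$ is a power series ring over $\widehat{\mathcal O}_{\mathbb M,q(y)}$.*

*Proof. Step 1: a $G$-basis over $A$.* Put $t_0=\vartheta^{-1}(t)$. By Lemma 3.2.4(1), $\xi(t_0)=e_{\xi,0}(s)$. So the coordinates of $t_0$ take all their values in $W$, and in particular they lie in $A$. Near a regular point the generic fiber is a polydisc, where a nonconstant function takes every value in some small disc of $\bar K$. The coordinates are therefore constant there, and hence everywhere, as $A$ is a domain.

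Let $e_0$ be one of the $e_{\xi,0}$. We have shown that $e_{\xi,0}^{-1}e_0\in\mathcal G(W)$ for all $\xi$. Choose any basis $e$ of $M$ and put $g=e^{-1}\theta e_0$. Then
$$\xi(g)=(\xi(e)^{-1}e_\xi)\,(e_\xi^{-1}\theta_\xi e_{\xi,0})\,(e_{\xi,0}^{-1}e_0)\in\mathrm{GL}(\widehat W(\mathcal O_K))\cdot G(W(K)).$$
By Lemma 3.1.2(2) we can change $e$ so that $g\in G(W(A^{\rm an}))$.

If $b_0\in G(\breve{\mathbb Q}_p)$ is the matrix of $\Psi_0$, the matrix of $\Psi$ is now $gb_0\varphi(g)^{-1}$, which lies in $G$. At each point, $e$ differs from $e_\xi$ by an element of $G$. So $e$ is a $G$-basis and $w_0(e)$ takes $s$ to $t$. This proves the assertions about $t$, $\mathcal P$ and $q$.

*Step 2: lifting the display.* Put $B=\widehat{\mathcal O}_{\mathcal P,y}$ and $R=\widehat{\mathcal O}_{\mathbb M,q(y)}$. Choose a surjection of $R$-algebras
$$f:P=R[\![x_1,\dots,x_n]\!]\to B$$
with $n$ minimal. These are all test rings. Let $z\in\mathbb M(R)$ and $\beta\in\mathcal P(B)$ be the tautological points, and let $h$ be as in Lemma 3.2.3.

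Since $\mathcal G$ is smooth, the maps
$$\mathcal G(\widehat W(P))\to\mathcal G(\widehat W(B))\to\mathcal G(B)$$
are surjective. Using the second map, we find a $G$-basis of $M_B$ which lifts $\beta$. From now on $e_0$ denotes its reduction over $k$; we still have $e_0(s)=t_0$. In this basis $M_B$ is given by $(z,gh^{-1})$ for some $g\in\mathcal G(\widehat W(B))$.

Lift $g$ to $\tilde g\in\mathcal G(\widehat W(P))$. The pair $(z,\tilde gh^{-1})$ defines a display over $P$ with a $G$-basis. Let $\Sigma'$ be its $p$-divisible group and $c:D\to P$ the classifying map. Since $\Sigma'$ lifts $\Sigma_B$, the composite $fc$ is the natural map $D\to A\to B$.

*Step 3: $c$ factors through $A$.* The period morphism from the rigid generic fiber of $\mathrm{Spf}\,D$ to the Grassmannian of $M_0$ is étale [RZ, Prop. 5.17]. Identify its target with that of $\Lambda$ by $e_0$, and let $\mathcal Z$ be the preimage of $\mathcal F$. It is a smooth closed subspace of pure dimension $\dim\mathcal F$. The generic fibers of $A$ and $P$ are reduced, so by Lemma 3.2.4 both map to $\mathcal Z$.

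Fix a point $\xi$ of $B$, and regard it as a point of $A$ and of $P$. Let $\widehat A_\xi$ and $\widehat P_\xi$ be the completed local rings of the generic fibers at $\xi$. By (a), the map $\widehat{\mathcal O}_{\mathcal Z,\xi}\to\widehat A_\xi$ is a surjection from a regular local ring onto a ring of the same dimension. It is therefore an isomorphism, and $\ker(D\to A)$ maps to zero in $\widehat P_\xi$.

Since $P$ is a domain, it injects into $\widehat P_\xi$, so $c$ kills $\ker(D\to A)$. By (a) again, $c$ extends to a map $A\to P[1/p]$ with image integral over $P$. As $P$ is normal, we obtain $a:A\to P$. The composite $fa$ agrees with the natural map $A\to B$ on $D$, hence on $A$.

*Step 4: the section.* We now have an isomorphism of deformations $\Sigma'\simeq a^*\Sigma$. Such isomorphisms are unique, so it restricts to the given one over $B$. The $G$-basis of $\Sigma'$ therefore gives a trivialization $\beta':\Lambda\otimes P\to a^*\mathcal V$ which lifts $\beta$ and in which the Hodge filtration is $z$. By Lemma 3.2.4(1),
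$$\beta'(s)=\vartheta(e_0(s))=\vartheta(t_0)=a^*t.$$
Thus $(a,\beta')$ is a $P$-point of $\mathcal P$. It defines an $R$-algebra map $j:B\to P$ with $fj=\mathrm{id}$.

By minimality of $n$, the map $f$ is bijective on cotangent spaces relative to $R$. Then so is $j$. Hence $j$ is surjective, and $f$ is an isomorphism. ∎

### 3.4. Bases from Galois representations

**3.4.1.** We recall Kisin's functor, in the form given in [KP, Thm. 3.3.2]. There is a tensor functor $\mathfrak M$ from lattices in crystalline representations of $\mathrm{Gal}(\bar K/K)$ to finite free $\mathfrak S$-modules with an isomorphism $\varphi^*\mathfrak M[1/\mathsf E]\simeq\mathfrak M[1/\mathsf E]$. It is exact over $D^\times$, and there is a canonical isomorphism $\varphi^*\mathfrak M\otimes K\simeq D_{\rm dR}$. For a $p$-divisible group $\Sigma$ over $\mathcal O_K$, the module $\iota^*\mathfrak M(T_p\Sigma^\vee)$ is canonically $\mathbb D(\Sigma)(\widehat W(\mathcal O_K))$, compatibly with Frobenius and with the de Rham comparison.

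**3.4.2.** Let $\eta:\Lambda\simeq T_p\Sigma^\vee$ be such that Galois acts through $\mathcal G^\circ(\mathbb Z_p)$. Applying $\mathfrak M$ to all representations of $\mathcal G^\circ$ on lattices gives a $\mathcal G^\circ$-torsor on $D^\times$. It is trivial by 3.2.2.

A trivialization gives a basis $e$ of the display of $\Sigma$. Frobenius and the de Rham comparison are tensor isomorphisms, and $G$ contains the scalars. So the matrix of $\Psi$ lies in $G$, and $w_0(e)$ takes $s$ to $D_{\rm dR}(\eta(s))$.

As the trivialization varies, the $w_0(e)$ form a single $\mathcal G^\circ(\mathcal O_K)$-orbit, which we call $Q(\Sigma,\eta)$. It is unchanged when $\eta$ is multiplied by an element of $\mathcal G^\circ(\mathbb Z_p)$.

## 4. Shimura varieties of Hodge type

We now apply §3 to construct local model diagrams, first for a stabilizer group scheme and then for its neutral component.

### 4.1. Integral models

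**4.1.1.** Let $(\mathbf H,Y)\hookrightarrow(\mathrm{GSp}(V,\psi),S^\pm)$ be a Hodge embedding, and let $E/\mathbb Q_p$ be a finite extension containing the reflex field. Let $L$ be the center of $\mathrm{End}_{\mathbf H}(V)$, and put
$$\mathbf H'=\mathbf H\cdot\mathrm{Res}_{L/\mathbb Q}\mathbb G_m\subset\mathrm{GL}(V).$$
This group has the same derived group as $\mathbf H$, and its center is the induced torus $\mathrm{Res}_{L/\mathbb Q}\mathbb G_m$.

Fix a facet $\Omega$, and let $\mathcal H$ be the model of $H'$ attached to it in 2.1.1. After replacing $V$ by a power, Proposition 2.1.2 gives a lattice $\Lambda\subset V_{\mathbb Q_p}$ with $\mathcal H$ closed in $\mathrm{GL}(\Lambda)$. Let $s$ be tensors with stabilizer $\mathcal H$. We use homology below, so §3 is applied to dual modules.

For $\lambda\in H'(\mathbb Q_p)$ put
$$\mathrm K_\lambda=H(\mathbb Q_p)\cap\lambda\mathcal H(\mathbb Z_p)\lambda^{-1},\qquad \mathrm K_\lambda^\circ=H(\mathbb Q_p)\cap\lambda\mathcal H^\circ(\mathbb Z_p)\lambda^{-1}.$$
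The first group is the stabilizer of $\lambda\Lambda$. The second contains the parahoric of $H$ attached to $\lambda\Omega$.

For small $U\subset\mathbf H(\mathbb A_f^p)$, the variety $\mathrm{Sh}_{\mathrm K_\lambda U}(\mathbf H,Y)_E$ carries an abelian scheme $\mathcal A$ up to prime-to-$p$ isogeny. Its fiber at $[y,h]$ has rational homology $(V,y)$ and Tate module $h_p\lambda\Lambda$. Scale $\psi$ to be integral on $\lambda\Lambda$. For a suitable level prime to $p$, this family embeds the variety in the generic fiber of a Siegel moduli scheme over $\mathcal O_E$ [Ki, 2.1.2, 2.3.3]. Let $\mathscr S_{\lambda,U}$ be the normalization of its closure.

**Lemma 4.1.2.** *Let $\mathscr T$ be a normal Noetherian flat $\mathcal O_E$-scheme. A map $\mathscr T_E\to\mathscr S_{\lambda,U}$ extends to $\mathscr T$ if and only if the pullback of $\mathcal A$ does. The transition maps in $U$ are finite étale.*

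*Proof.* Homomorphisms of abelian schemes extend from $\mathscr T_E$ to $\mathscr T$ [FC, I.2.7], and so do sections of finite étale covers. So if $\mathcal A$ extends, its polarization and level structure extend as well. The resulting map to the Siegel scheme lifts to $\mathscr S_{\lambda,U}$, which is finite over that scheme.

It follows that for $U'\subset U$, the scheme $\mathscr S_{\lambda,U'}$ is the normalization of $\mathscr S_{\lambda,U}$ in a cover of the generic fiber. This cover splits after trivializing some $\mathcal A[N]$ with $p\nmid N$, so the normalization is étale. ∎

The tensors $s$ are $\mathbb Q_p$-linear combinations of Hodge cycles. Let $t$ be their de Rham realizations, which are horizontal and defined over $E$ [Ki, §2.2].

**Theorem 4.1.3.** *The tensors $t$ extend to $\mathscr S_{\lambda,U}$, and $\mathcal P=\underline{\mathrm{Isom}}((\Lambda,s),(H_1^{\rm dR}(\mathcal A),t))$ is an $\mathcal H$-torsor. The Hodge filtration defines a smooth equivariant map $q:\mathcal P\to\mathbb M$.*

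*Proof.* On the generic fiber this can be checked over $\mathbb C$, where $Y$ is open in $\mathcal F(\mathbb C)$. It remains to apply Theorem 3.3.1 to the completed local ring $A$ of $\mathscr S_{\lambda,U}\otimes\mathcal O_{\breve E}$ at a $k$-point, with $\Sigma=\mathcal A[p^\infty]$.

By Serre–Tate theory, the completed local ring of the Siegel scheme is a quotient of $D$. Our model is finite over that scheme, and its generic fiber is embedded in it. This gives (a).

At a point of $A$, Galois acts on the Tate module through $\mathcal H(\mathbb Z_p)$. After enlarging $K$ it acts through $\mathcal H^\circ(\mathbb Z_p)$, and 3.4.2 provides a basis $e$. By the theorem of Blasius and Wintenberger ([Bl], [Mo, §5.6]), the de Rham comparison matches the two realizations of a Hodge cycle. So $w_0(e)$ takes $s$ to $t$. In particular the Hodge filtration lies in $\mathcal F$, and $e$ is a $G$-basis for $G=H'$. This gives (b). ∎

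It follows that $\mathscr S_{\lambda,U}$ remains normal when $E$ is enlarged.

### 4.2. Reduction to the neutral component

Let $\mathscr S^\circ=\mathscr S^\circ_{\lambda,U}$ be the normalization of $\mathscr S_{\lambda,U}$ in $\mathrm{Sh}_{\mathrm K_\lambda^\circ U}(\mathbf H,Y)_E$. We again write $\mathcal P$ for the pullback of the torsor.

A point $x\in\mathscr S^\circ(\mathcal O_K)$ determines a Galois-stable $\mathcal H^\circ(\mathbb Z_p)$-orbit of isomorphisms $\Lambda\simeq T_p\mathcal A_x$. At $[y,h]$ it is the orbit of $h_p\lambda$. So 3.4.2 gives an $\mathcal H^\circ(\mathcal O_K)$-orbit $Q_x\subset\mathcal P_x(\mathcal O_K)$.

**Proposition 4.2.1.** *There is a unique $\mathcal H^\circ$-torsor $\mathcal P^\circ\subset\mathcal P$ over $\mathscr S^\circ$ such that, for every $x$, we have $\mathcal P_x^\circ(\mathcal O_K)=Q_x$ once $K$ is large enough.*

*Proof.* Uniqueness holds because $k$-points lift to $\mathcal O_K$-points.

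Choose an alcove whose closure contains $\Omega$, and let $\mathcal I$ be the corresponding model of $H'$. By Proposition 2.1.2, $\mathcal I$ is connected, and it is closed in $\mathrm{GL}(\Lambda\oplus\Lambda')$ for a lattice $\Lambda'$ in a power of $V$. Apply §4.1 to this lattice. We obtain a model $\mathscr S'$ at Iwahori level with an $\mathcal I$-torsor $\mathcal P'$.

On the generic fiber, the abelian scheme of $\mathscr S'$ has $\mathcal A$ as a direct factor and is isogenous to a power of $\mathcal A$. By Lemma 4.1.2 and the valuative criterion, we get a proper map $f:\mathscr S'\to\mathscr S^\circ$. It is a finite étale cover on generic fibers.

Restriction to $\Lambda$ gives a map $\mathcal P'\to f^*\mathcal P$, and hence an $\mathcal H^\circ$-torsor $\mathcal Q=\mathcal P'\cdot\mathcal H^\circ$ inside $f^*\mathcal P$. It is open, and its special fiber is also closed. Let $x'\in\mathscr S'(\mathcal O_K)$ lie over $x$. A trivialization in 3.4.2 for $\mathcal I$ induces one for $\mathcal H^\circ$, so $\mathcal Q_{x'}(\mathcal O_K)=Q_x$. Thus:

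$(*)$ *Whether an $\mathcal O_K$-point of $f^*\mathcal P$ lies in $\mathcal Q$ depends only on its image in $\mathcal P$.*

We claim the same for $k$-points. Let $B$ be the completed local ring of $\mathcal P\otimes\mathcal O_{\breve E}$ at a $k$-point; it is a normal domain. Put $Z=\mathrm{Spec}\,B\times_{\mathscr S^\circ}\mathscr S'$. Suppose that the closed fiber of $Z$ meets both $\mathcal Q$ and its complement. As $Z$ is proper over $B$, this partition lifts to a decomposition $Z=Z_1\sqcup Z_2$. Each $Z_i$ is flat over $\mathbb Z_p$, so $Z_i[1/p]$ is a nonempty finite étale scheme over the domain $B[1/p]$. Any point of $B$ therefore lifts to both $Z_1$ and $Z_2$, contradicting $(*)$.

Hence $\mathcal Q$ is the preimage of a subset $\mathcal P^\circ\subset\mathcal P$, which is open because $f$ is proper and surjective. It is an $\mathcal H^\circ$-orbit in each geometric fiber, so it is the required torsor. ∎

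## 5. Shimura varieties of abelian type

In this section we prove Theorem 1.1.1. We construct the geometric components of the model as free quotients, and then descend to $\mathcal O_E$. Let $\Omega$ be the facet of $\mathcal G^\circ$.

### 5.1. A Hodge type lifting

**Lemma 5.1.1.** *There is a datum $(\mathbf H,Y)$ of Hodge type with the same adjoint datum as $(\mathbf G,X)$ such that:*

- *$\mathbf G^{\rm der}$ is a quotient of $\mathbf H^{\rm der}$;*
- *the kernel of $\mathbf H^{\rm sc}\to\mathbf H^{\rm der}$ is a product of groups $\mathrm{Res}_{F/\mathbb Q}\mu_2$;*
- *the reflex field of $(\mathbf H,Y)$ lies in $E$.*

*Proof.* Consider a simple factor of $\mathbf G^{\rm ad}$, a restriction of scalars from a totally real field $F$. Let $F'/F$ be a CM extension, and let $\Phi$ be a set of embeddings of $F'$, one above each compact place.

Deligne [De, 2.3.10] constructs a Hodge type lifting of this factor. Its reflex field is generated by that of the factor and the field of definition of $\Phi$. Its derived group is simply connected, except in type $D^{\mathbb H}$, where it is the quotient by a group $\mathrm{Res}_{F/\mathbb Q}\mu_2$. The derived group of any datum of abelian type is a quotient of the product of these groups [De, 1.3.10, §2.3].

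Choose $d>0$ with $\sqrt{-d}\in\mathbb Q_p$. Take $F'=F(\sqrt{-d})$, and let $\Phi$ consist of embeddings which fix $\sqrt{-d}$. The group $\mathrm{Gal}(\bar{\mathbb Q}_p/E)$ preserves the set of compact places, hence also $\Phi$.

Now let $\mathbf H$ be the neutral component of the subgroup of the product of these liftings on which the multipliers agree. If $\mathbf G$ is a torus, take $\mathbf H=\mathrm{Res}_{\mathbb Q(\sqrt{-d})/\mathbb Q}\mathbb G_m$. ∎

We apply §4 to this datum. By real approximation we may assume that $X$ and $Y$ share a component $X^+$. If $\mathbf J$ has adjoint group $\mathbf G^{\rm ad}$, let $\mathbf J(\mathbb Q)_+$ be the stabilizer of $X^+$. For $\mathrm K_J\subset\mathbf J(\mathbb A_f)$, let $\Gamma(\mathrm K_J)$ be the image of $\mathbf J(\mathbb Q)_+\cap\mathrm K_J$ in $\mathbf G^{\rm ad}(\mathbb Q)$. The component $[X^+,g]$ of the Shimura variety of level $\mathrm K_J$ is $\Gamma(g\mathrm K_Jg^{-1})\backslash X^+$.

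**Lemma 5.1.2.** *Suppose that $\mathbf J^{\rm der}$ is a quotient of $\mathbf H^{\rm der}$, and that the compact open subgroup $\mathrm K_J$ contains the parahoric of $\lambda\Omega$. If $U$ is small enough, then $\mathbf H(\mathbb Q)\cap\mathrm K_\lambda U\subset\mathrm K_\lambda^\circ U$ and $\Gamma(\mathrm K_\lambda U)\subset\Gamma(\mathrm K_J)$.*

*Proof.* Put $\Delta=\mathbf H(\mathbb Q)\cap\mathrm K_\lambda U$. Arithmetic subgroups of $\mathbf H^{\rm ab}$ are finite, so $\Delta\subset\mathbf H^{\rm der}(\mathbb Q)$ for neat $U$.

The obstruction to lifting to $\mathbf H^{\rm sc}(\mathbb Q)$ is a homomorphism $\Delta\to\prod F^\times/F^{\times2}$. Its image is finite, as $\Delta$ is finitely generated. By Chebotarev, each nontrivial class in the image remains nontrivial at some prime other than $p$, and the local obstruction has open kernel. So after shrinking $U$, every $\delta\in\Delta$ lifts to $\mathbf H^{\rm sc}(\mathbb Q)$.

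The images of $\delta$ in $H'(\mathbb Q_p)$ and $J(\mathbb Q_p)$ then fix $\lambda\Omega$ and have trivial Kottwitz invariant, so they lie in the parahorics. The image of $\delta$ in $\mathbf J(\mathbb A_f^p)$ lies in $\mathrm K_J$ once $U$ is small. ∎

**Lemma 5.1.3.** *Let $(\mathbf J,X_J)$ be a Shimura datum with reflex field in $E$. If the level contains a parahoric at $p$, the geometric components of the Shimura variety are defined over $E^{\rm ur}$.*

*Proof.* Passing to a $z$-extension with the same reflex field [MS, 3.1, 3.4], we may assume that $\mathbf J^{\rm der}$ is simply connected. By the reciprocity law [De, 2.6.3], inertia acts on the components through the reflex norm $\mathcal O_E^\times\to J^{\rm ab}(\mathbb Q_p)$. Its values lie in $\ker\kappa$, by functoriality of $\kappa$.

The map $J(\mathbb Q_p)\to J^{\rm ab}(\mathbb Q_p)$ is surjective, and $\pi_1(J)=\pi_1(J^{\rm ab})$. The kernel of $\kappa$ on $J(\mathbb Q_p)$ is the product of $J^{\rm der}(\mathbb Q_p)$ and the parahoric. So these values come from the parahoric, and they act trivially. ∎

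### 5.2. Geometric components

**5.2.1.** Let $\bar{\mathcal O}$ be the ring of integers of $\bar{\mathbb Q}_p\simeq\mathbb C$. Everything below is defined over a finite extension of $\mathcal O_E$, so Lemma 4.1.2 remains applicable.

Let $\mathcal E$ be the pushout of $\mathcal P^\circ$ along $\mathcal H^\circ\to\mathcal G^{\mathrm{ad},\circ}$. It has an equivariant map $q$ to $\mathbb M$.

For $U$ small, let $\mathscr X_{\lambda,U}$ be the component of $\mathscr S_{\lambda,U}\otimes\bar{\mathcal O}$ with generic fiber $[X^+,1]$. By Lemma 5.1.2 and normality it lifts to $\mathscr S^\circ_{\lambda,U}$, so it carries $\mathcal E$. On the generic fiber,
$$\mathcal E(\mathbb C)=\Gamma(\mathrm K_\lambda U)\backslash(X^+\times G^{\rm ad}(\mathbb C)),\qquad q(y,\beta)=\beta^{-1}y.$$
Over $\mathscr X_{\lambda,U}$ the map $q$ is smooth. Indeed, its pullback to the smooth cover $\mathcal P^\circ\times\mathcal G^{\mathrm{ad},\circ}$ of $\mathcal E$ is smooth by Theorem 4.1.3.

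**Lemma 5.2.2.**

1. *Let $\gamma\in\mathbf H'(\mathbb Q)_+$ and $\lambda'\in\gamma\lambda\mathcal H^\circ(\mathbb Z_p)$. Then $(y,\beta)\mapsto(\gamma y,\gamma\beta)$ extends to an isomorphism $(\mathscr X_{\lambda,U},\mathcal E)\simeq(\mathscr X_{\lambda',\gamma U\gamma^{-1}},\mathcal E)$. The element $\gamma\in\mathrm{GL}(V)$ induces a prime-to-$p$ quasi-isogeny $\mathcal A\to\gamma^*\mathcal A$.*
2. *For $h\in\mathbf H(\mathbb A_f)$ and $U$ small, the map $y\mapsto[y,h]$ identifies $\mathscr X_{h_p\lambda,hUh^{-1}}$ with a component of $\mathscr S_{\lambda,U}\otimes\bar{\mathcal O}$. It lifts to $\mathscr S^\circ_{\lambda,U}$, compatibly with $\mathcal E$.*

*Proof.* (1) The element $\gamma$ normalizes $\mathbf H$ and conjugates one level to the other, so it gives an isomorphism of generic fibers. It is also an isomorphism of Hodge structures $(V,y)\to(V,\gamma y)$ which carries $\lambda\mathcal H^\circ(\mathbb Z_p)$ to $\lambda'\mathcal H^\circ(\mathbb Z_p)$. This gives the quasi-isogeny on the generic fiber.

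By Lemma 4.1.2 the map and its inverse extend, and the quasi-isogeny extends by normality. It matches the orbits $Q_x$, hence the torsors.

(2) Here too the abelian schemes and the trivializations of their Tate modules agree, and the same proof applies. ∎

**5.2.3.** Fix a prime $\ell\ne p$. We take $\mathrm K^p$ small enough that its image in $\mathbf G^{\rm ad}(\mathbb Q_\ell)$ is torsion free. For $g\in\mathbf G(\mathbb A_f)$ put $\Gamma_g=\Gamma(g\mathrm Kg^{-1})$. By Hilbert 90 there is $\lambda\in H'(\mathbb Q_p)$ with the same image in $G^{\rm ad}$ as $g_p$. We say that $\lambda$ *lifts* $g$.

Suppose that $g'\in\gamma_0g\mathrm K$ with $\gamma_0\in\mathbf G(\mathbb Q)_+$, and that $\lambda'$ lifts $g'$. Then the image of $\gamma_0$ in $\mathbf G^{\rm ad}$ has a lift $\gamma\in\mathbf H'(\mathbb Q)_+$ with
$$\lambda'\in\gamma\lambda\mathcal H^\circ(\mathbb Z_p).\tag{$\dagger$}$$
Indeed, a lift exists by Hilbert 90. By Proposition 2.1.2(3) it satisfies $(\dagger)$ up to a factor in $(L\otimes\mathbb Q_p)^\times=L^\times\cdot(\mathcal O_L\otimes\mathbb Z_p)^\times$. The last group lies in $\mathcal H^\circ(\mathbb Z_p)$, so it suffices to adjust $\gamma$ by an element of $L^\times$.

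Choose $U$ normalized by $g\mathrm K^pg^{-1}$, acting through the adjoint group. Take it so small that its image in $\mathbf G^{\rm ad}(\mathbb Q_\ell)$ lies in that of $g\mathrm K^pg^{-1}$, and that $\Gamma'=\Gamma(\mathrm K_\lambda U)\subset\Gamma_g$ (Lemma 5.1.2). By $(\dagger)$ and Lemma 5.2.2, the finite group $\Gamma_g/\Gamma'$ acts on $(\mathscr X_{\lambda,U},\mathcal E)$.

**Lemma 5.2.4.** *The action of $\Gamma_g/\Gamma'$ on $\mathscr X_{\lambda,U}$ is free.*

*Proof.* Let $\gamma\in\mathbf H'(\mathbb Q)_+\cap\lambda\mathcal H^\circ(\mathbb Z_p)\lambda^{-1}$ lift an element of $\Gamma_g$ which fixes a geometric point $x$. It induces a prime-to-$p$ self-quasi-isogeny $\phi$ of $\mathcal A_x$. Use the level structure to identify the prime-to-$p$ rational Tate module with $V\otimes\mathbb A_f^p$. Then $\phi$ acts as $\gamma u$ for some $u\in U$.

For some $m>0$ we have $\gamma^m=z\delta$, with $z\in L^\times$ and $\delta\in\mathbf H(\mathbb Q)_+\cap\mathrm K_\lambda U$. The element $\delta$ acts trivially on the family $\mathcal A$, so $\phi^m=z$. Thus the image of $\gamma u$ in $\mathbf G^{\rm ad}(\mathbb Q_\ell)$ is torsion, hence trivial. So $\phi$ acts on $V_\ell\mathcal A_x$ by an element of $L\otimes\mathbb Q_\ell$.

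Since $\mathrm{End}^0(\mathcal A_x)\otimes\mathbb Q_\ell$ acts faithfully on $V_\ell\mathcal A_x$, we get $\phi\in L^\times$. It is a unit at $p$, being a prime-to-$p$ quasi-isogeny. The rational element $\phi^{-1}\gamma$ equals $u^{-1}$ away from $p$, so it lies in $\mathbf H(\mathbb Q)_+\cap\mathrm K_\lambda U$. Hence $\gamma$ maps into $\Gamma'$. ∎

The quotient $\mathscr X_{\lambda,U}/\Gamma_g$ is therefore a model of the component $[X^+,g]$ of $\mathrm{Sh}_{\mathrm K}(\mathbf G,X)_{\mathbb C}$, and $\mathscr X_{\lambda,U}$ is finite étale over it. The torsor $\mathcal E$ and the smooth map $q$ descend to it. By Lemma 4.1.2, Lemma 5.2.2 and $(\dagger)$, the result depends only on the component, and not on $g$, $\lambda$ or $U$. Let $(\bar{\mathscr S}_{\mathrm K},\bar{\mathcal E}_{\mathrm K})$ be the disjoint union over all components.

### 5.3. Descent and proof of the main theorem

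**5.3.1.** Let $\mathbf G_1$ be the neutral component of $\mathbf H\times_{\mathbf G^{\rm ad}}\mathbf G$. The component $X^+$ determines a Shimura datum for $\mathbf G_1$. Its reflex field lies in $E$, and $\mathbf G_1^{\rm der}=\mathbf H^{\rm der}$.

Let $g$, $\lambda$ and $U$ be as in 5.2.3. Choose $\mathrm K_1\subset\mathbf G_1(\mathbb A_f)$ which at $p$ is the parahoric of $\lambda\Omega$, and which away from $p$ maps into $U$ and into $g\mathrm K^pg^{-1}$. We have finite étale maps over $E$
$$\mathrm{Sh}_{\mathrm K_\lambda^\circ U}(\mathbf H)\longleftarrow\mathrm{Sh}_{\mathrm K_1}(\mathbf G_1)\longrightarrow\mathrm{Sh}_{\mathrm K}(\mathbf G),$$
the second given by $[y,g_1]\mapsto[y,g_1g]$. Let $\mathscr T_g$ be the normalization of $\mathscr S^\circ_{\lambda,U}$ in the middle term. It is a quasi-projective $\mathcal O_E$-scheme and carries the pullback of $\mathcal E$.

**Lemma 5.3.2.** *The second map extends to a finite étale map $\mathscr T_g\otimes\bar{\mathcal O}\to\bar{\mathscr S}_{\mathrm K}$, compatibly with the torsors.*

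*Proof.* Consider a component $C_1=[X^+,g_1]$ of $\mathrm{Sh}_{\mathrm K_1}(\mathbf G_1)$, and let $h\in\mathbf H(\mathbb A_f)$ be the image of $g_1$. Apply Lemma 5.1.2 to $\mathbf G_1$ and $h_p\lambda$. For small $U'$, it shows that the component $C'=[X^+,h]$ of $\mathrm{Sh}_{\mathrm K_\lambda U'}(\mathbf H)$ covers $C_1$. In turn, $C'$ is covered by a component $C_1'$ of $\mathrm{Sh}(\mathbf G_1)$ of deeper level away from $p$.

By Lemma 5.1.3, these three components and the maps $C_1'\to C'$ and $C_1'\to C_1$ are defined over $E^{\rm ur}$. Hence so is $C'\to C_1$. Over $\mathcal O_{E^{\rm ur}}$, the closure of $C_1$ in $\mathscr T_g$ is thus a normal intermediate cover between components of $\mathscr S_{\lambda,U'}$ and $\mathscr S_{\lambda,U}$. By Lemma 4.1.2, both intermediate maps are finite étale.

By Lemma 5.2.2(2), the base change of this closure to $\bar{\mathcal O}$ has $\mathscr X_{h_p\lambda,hU'h^{-1}}$ as a finite étale cover. Since $h_p\lambda$ lifts $g_1g$, this cover is also finite étale over $\bar{\mathscr S}_{\mathrm K}$ when $U'$ is small. Both maps respect the torsors, and the lemma follows by étale descent. ∎

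**5.3.3. Proof of Theorem 1.1.1.**

*Construction.* Let $\mathscr T$ be a finite disjoint union of schemes $\mathscr T_g$ whose generic fiber covers $\mathrm{Sh}_{\mathrm K}(\mathbf G)$. Let $\mathscr R\subset\mathscr T\times\mathscr T$ be the closure of $\mathscr T_E\times_{\mathrm{Sh}_{\mathrm K}(\mathbf G)}\mathscr T_E$.

Closure commutes with flat base change. So by Lemma 5.3.2, $\mathscr R\otimes\bar{\mathcal O}$ is the equivalence relation defined by $\mathscr T\otimes\bar{\mathcal O}\to\bar{\mathscr S}_{\mathrm K}$. Hence $\mathscr R$ is a finite étale equivalence relation on a quasi-projective scheme. The quotient $\mathscr S_{\mathrm K}=\mathscr T/\mathscr R$ is a separated $\mathcal O_E$-scheme of finite type. Its generic fiber is $\mathrm{Sh}_{\mathrm K}(\mathbf G)$, and its base change to $\bar{\mathcal O}$ is $\bar{\mathscr S}_{\mathrm K}$.

*Proof of (3).* The torsor $\bar{\mathcal E}_{\mathrm K}$ gives a descent datum for $\mathcal E$ over $\mathscr R\otimes\bar{\mathcal O}$. On the generic fiber it is horizontal for the Gauss–Manin connection, which is defined over $E$.

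The monodromy groups are arithmetic, hence Zariski dense in $\mathbf G^{\rm ad}$ by Borel's theorem, and so their centralizers are trivial. A horizontal isomorphism of these torsors is therefore unique. Thus the descent datum is Galois invariant, and is defined over $\mathcal O_E$. We obtain $\mathcal E_{\mathrm K}$ and $q$, and $q$ is smooth because it is smooth over $\bar{\mathcal O}$.

Shrinking $\mathrm K^p$, or multiplying $g$ by an element of $\mathbf G(\mathbb A_f^p)$, does not change $\lambda$. So by construction the transition maps and Hecke operators extend over $\bar{\mathcal O}$ to finite étale maps, compatibly with the torsors and with $q$. On generic fibers they are defined over $E$; for the torsors this follows from the uniqueness just noted. Hence they are defined over $\mathcal O_E$.

*Proof of (2).* The maps $\pi$ and $q$ are smooth of the same relative dimension $r$. At a closed point of $\mathcal E_{\mathrm K}$, after an étale base change, choose $r$ functions which vanish there and whose differentials are independent on the fibers of both maps. Near that point their zero locus is étale over both $\mathscr S_{\mathrm K}$ and $\mathbb M$.

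*Proof of (1).* Let $F=R[1/p]$ and $x\in\mathrm{Sh}_{\mathrm K_p^\circ}(\mathbf G)(F)$. The models are separated, so it suffices to extend the image of $x$ in each $\mathscr S_{\mathrm K}$. For this we may replace $R$ by a discrete valuation ring dominating it in a finite extension of $F$. We may then assume that the image lifts to $x_1\in\mathscr T_g(F)$, and that $\mathcal A_{x_1}$ has semistable reduction.

The towers for $\mathbf H$ and $\mathbf G$ define $\mathbf G^{\rm ad}(\mathbb Q_\ell)$-local systems with the same pullback to $\mathrm{Sh}_{\mathrm K_1}(\mathbf G_1)$. This pullback is trivial at $x_1$, because $x$ is rational at infinite level. So Galois acts on $V_\ell\mathcal A_{x_1}$ through the center of $\mathbf H$, hence by semisimple elements. Inertia acts unipotently, and therefore trivially.

By the Néron–Ogg–Shafarevich criterion, $\mathcal A_{x_1}$ has good reduction. Lemma 4.1.2 gives an $R$-point of $\mathscr S_{\lambda,U}$. As $\mathscr T_g$ is finite over that scheme, $x_1$ extends to $R$, and so does its image in $\mathscr S_{\mathrm K}$. ∎
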